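\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{An Asymptotically Tight Bound on the Fourier Dimension\\ of a Sparse Boolean Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a Boolean function with $s$ nonzero Fourier coefficients has Fourier dimension
$O(\sqrt s)$, so that its value is determined by a fixed list of $O(\sqrt s)$ parities. This removes the
logarithm from the $O(\sqrt s\log s)$ bound of Sanyal [Theory of Computing 15 (2019)] and matches the
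address function.

More generally, if the function takes one of its two values with probability $\delta\le 1/2$, then its
dimension is $O(\sqrt{\delta s}\,\log(1/\delta))$. This has the right order throughout the range of $s$
and $\delta$. The proof has parallels with the method of weights and hitting sets that Chiarelli, Hatami and Saks
used to count the relevant variables of a low degree function.
\end{abstract}

\section{Introduction}

Every function $f:\F^n\to\mathbb R$ has a unique expansion $f=\sum_{\alpha\in\F^n}\hat f(\alpha)\chi_\alpha$,
where $\chi_\alpha(x)=(-1)^{\langle\alpha,x\rangle}$. The \emph{Fourier sparsity} $s(f)$ is the number of
frequencies $\alpha$ with $\hat f(\alpha)\ne0$, and the \emph{Fourier dimension} $r(f)$ is the dimension of
their span. Equivalently, $r(f)$ is the least number of nonadaptive parity queries that determine $f$. We
call $f$ \emph{Boolean} if its values lie in $\{-1,1\}$. Gopalan, O'Donnell, Servedio, Shpilka and
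Wimmer~\cite{GOSSW} studied these two measures for Boolean functions in connection with property testing.

A real function can have $r(f)=s(f)$. Sanyal~\cite{San}, in an argument that includes an observation of
Tal, proved that a Boolean function of sparsity $s$ has dimension $O(\sqrt s\log s)$. Chakraborty, Mande,
Mittal, Molli, Paraashar and Sanyal~\cite{CMM} refined this to $O(\sqrt{\delta s}\log s)$, where
$\delta=\Pr[f=-1]$. They showed that the logarithm is needed in their bound when $\delta$ is polynomially
small, and recorded as open the question of whether it is needed in Sanyal's.

Let $R_s$ be the largest dimension of a Boolean function of sparsity at most $s$. A standard construction
bounds $R_s$ from below. If $f$ is Boolean with mean zero, $f'$ is a copy of it on new variables, and $z$
is a further $\pm1$ variable, then $\frac{1+z}2f+\frac{1-z}2f'$ is Boolean with mean zero, sparsity $4s(f)$
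and dimension $2r(f)+1$. Starting from a single variable, we get $R_s\ge2\sqrt s-1$ whenever $s$ is a power
of $4$.

Our main result closes the gap.

\begin{theorem}\label{thm:main}
Every Boolean function $f$ satisfies $r(f)\le C\sqrt{s(f)}$, where $C$ is an absolute constant. Hence
$R_s=\Theta(\sqrt s)$.
\end{theorem}

We prove a more precise statement. Let $S(f)=\{\alpha\ne0:\hat f(\alpha)\ne0\}$. For a subspace
$\Gamma\subseteq\F^n$, let $r(f,\Gamma)$ be the dimension of the span of $S(f)$ in $\F^n/\Gamma$, and put
\[
m(f,\Gamma)=|S(f)\setminus\Gamma|,\qquad \eps(f,\Gamma)=\sum_{\alpha\notin\Gamma}\hat f(\alpha)^2 .
\]
We omit $\Gamma$ when it is $\{0\}$, so that $m(f)\le s(f)$ and $\eps(f)$ is the variance of $f$. Write
$L(\eps)=1+\ln(1/\eps)$. All constants hidden by asymptotic notation are absolute.

\begin{theorem}\label{thm:general}
Let $f$ be Boolean and let $\Gamma$ be a subspace not containing $S(f)$. With $m=m(f,\Gamma)$ and
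$\eps=\eps(f,\Gamma)$,
\[
r(f,\Gamma)=O\big(\sqrt{\eps m}\,L(\eps)\big).
\]
\end{theorem}

Since $\sqrt\eps\,L(\eps)\le2$ on $(0,1]$, Theorem~\ref{thm:main} follows by taking $\Gamma=\{0\}$.

Let $K_n$ be the largest value of $r(f,\Gamma)/(\sqrt{\eps m}\,L(\eps))$ over the pairs $(f,\Gamma)$ of
Theorem~\ref{thm:general} in which $f$ has at most $n$ variables. There are finitely many such pairs, so
$K_n$ is finite, and a single variable shows that $K_n\ge1$. The central step, carried out in
Section~\ref{sec:key}, bounds $K_n$ in terms of itself.

\begin{lemma}\label{lem:key}
$K_n=O\big(\sqrt{K_n\ln(2K_n)}\big)$.
\end{lemma}

This says that $K_n/\ln(2K_n)$ is bounded. Hence so is $K_n$, which is Theorem~\ref{thm:general}.

The proof of Lemma~\ref{lem:key} uses a second lemma, about parity certificates. Let $c(g)$ be the least
codimension of an affine subspace on which $g$ is constant. A \emph{$\Gamma$-bucket} of $g$ is a coset of
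$\Gamma$, other than $\Gamma$ itself, that meets $S(g)$. Let $\ell(g,\Gamma)$ be the number of
$\Gamma$-buckets.

\begin{lemma}\label{lem:cert}
Let $g$ be a Boolean function and let $\Gamma$ be a subspace not containing $S(g)$.
\begin{enumerate}
\item[(a)] $c(g)\le3\sqrt{\eps(g)\,m(g)}$.
\item[(b)] $m(g,\Gamma)\ge c(g)^2/36$.
\item[(c)] If $D\ge1$ and $c(g)\ge\sqrt{m(g)}/D$, then
$r(g,\Gamma)=O\big(D^2\big(\sqrt{\ell(g,\Gamma)}+m(g)^{3/8}\big)\big)$.
\end{enumerate}
\end{lemma}

We prove this in Section~\ref{sec:cert}. Part (a) is known up to the constant: the bound
$c(g)=O(\sqrt{s(g)})$ is due to Tsang, Wong, Xie and Zhang~\cite{TWXZ}, and the dependence on the bias is
used in~\cite{CMM}. Part (b) is a simple variant. The new part is (c), which constrains the functions for
which the square root bound is nearly tight. We neither prove nor need any improvement of that bound itself.

Section~\ref{sec:bounds} specializes Theorem~\ref{thm:general} to biased functions. It replaces the factor
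$\log s$ of~\cite{CMM} by $\log(1/\delta)$, and shows that the result cannot be improved further.

Theorem~\ref{thm:main} has two direct consequences. The matrix of the XOR function $F(x,y)=f(x+y)$ has real
rank $s(f)$~\cite{BC}, and the deterministic one-way communication complexity of $F$ is $r(f)$~\cite{MO}.
Thus every XOR function of rank $s$ has a one-way protocol of cost $O(\sqrt s)$, and this is optimal. The
protocol can even be simultaneous, with each player sending the same $r(f)$ parities of their input.
Second, Tarannikov~\cite{Tar} studied the affine rank of the Fourier support of a plateaued function (one
whose nonzero coefficients all have the same magnitude). For sparsity $4^h$ he constructed examples of
affine rank $2^{h+1}-2$. Our theorem shows that these are optimal up to a constant factor.

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

As in Sanyal's proof, we enlarge a subspace $\Gamma$ in stages until it contains $S(f)$. Sanyal measures
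progress by the number of buckets. Halving this number costs $O(\sqrt s)$ dimensions, and there are $\log s$
halvings. Chiarelli, Hatami and Saks~\cite{CHS} removed a comparable factor from the junta bound of Nisan
and Szegedy~\cite{NS}. They weighted the variable $x_i$ by $2^{-\deg_i(f)}$, where $\deg_i(f)$ is the degree
of the part of $f$ involving $x_i$, and tracked the total weight while fixing hitting sets; see also
Wellens~\cite{Wel}. The bucket weights below are analogous, with sparsity in the role of $2^{\deg_i}$.

The \emph{size} of a $\Gamma$-bucket $j$ of $f$ is $s_j=|j\cap S(f)|$, and its \emph{weight} is $1/s_j$. Put
\[
W(f,\Gamma)=\sum_j\frac1{s_j}.
\]
This sum occurs as an intermediate estimate in~\cite{San}. Here it determines which subspaces are chosen.

A \emph{$\Gamma$-cell} is a coset $X$ of $\Gamma^\perp$. For a coset $j$ of $\Gamma$ let
$f_j=\sum_{\alpha\in j}\hat f(\alpha)\chi_\alpha$. All $\alpha\in j$ give the same character $\chi_j$ of
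$\Gamma^\perp$, and
\begin{equation}\label{eq:restrict}
f(x+y)=\sum_{j\in\F^n/\Gamma}f_j(x)\,\chi_j(y)\qquad(x\in X,\ y\in\Gamma^\perp).
\end{equation}
We therefore view $f|_X$ as a function of $n-\dim\Gamma$ variables whose frequencies are the cosets $j$ and
whose coefficients are the numbers $f_j(x)$. The choice of $x\in X$ affects only their signs. A bucket $j$
is \emph{active} on $X$ if $f_j\ne0$ on $X$. Thus $S(f|_X)$ is the set of buckets active on $X$.

A subspace $\Gamma'\supseteq\Gamma$ \emph{hits} the $\Gamma$-bucket $j$ if $j\subseteq\Gamma'$, or if $j$
lies in the same coset of $\Gamma'$ as another $\Gamma$-bucket. The first two parts of the next proposition
are the tools of~\cite{San,TWXZ}.

\begin{proposition}\label{prop:basic}
Let $f$ be Boolean and let $\Gamma$ be a subspace.
\begin{enumerate}
\item[(i)] $W(f,\Gamma)\le\E_X\,m(f|_X)$, where $X$ is a uniformly random $\Gamma$-cell.
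\item[(ii)] For every $\Gamma$-cell $X$, some $\Gamma'\supseteq\Gamma$ with $\dim(\Gamma'/\Gamma)=c(f|_X)$
hits all the buckets active on $X$.
\item[(iii)] If $\Gamma'\supseteq\Gamma$ hits every member of a set $T$ of $\Gamma$-buckets, then
\[
\ell(f,\Gamma)-\ell(f,\Gamma')\ge\frac{|T|}2,\qquad
W(f,\Gamma)-W(f,\Gamma')\ge\frac12\sum_{j\in T}\frac1{s_j}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) This is the uncertainty principle. Each of the $s_j$ nonzero coefficients of $f_j$ has magnitude at
most $\E|f_j|$, so
\[
\max|f_j|\le s_j\,\E|f_j|\le s_j\Pr[f_j\ne0]\,\max|f_j| .
\]
Hence $j$ is active with probability at least $1/s_j$. Now sum over $j$.

(ii) An affine subspace of $X$ of codimension $c(f|_X)$ on which $f$ is constant is a $\Gamma'$-cell for a
suitable $\Gamma'\supseteq\Gamma$. Suppose that an active bucket $j$ is not hit. Then $j'=j+\Gamma'$ is a
$\Gamma'$-bucket with $f_{j'}=f_j$, so $j'$ is active on this $\Gamma'$-cell. This is impossible, because
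$f$ is constant there.

(iii) Buckets inside $\Gamma'$ disappear. When two or more buckets merge, the new bucket has weight less
than each of theirs, and so at most half of their total. Their number also falls by at least half. All
other buckets keep their sizes.
\end{proof}

Fix a pair $(f,\Gamma_0)$ attaining $K=K_n$, and write $m=m(f,\Gamma_0)$ and $\eps=\eps(f,\Gamma_0)$. Let
$\theta>0$ be a parameter, to be chosen at the end, and put $\lambda_t=2^{1-t}\theta$. For $t=1,2,\dots$
choose a subspace $\Gamma_t\supseteq\Gamma_{t-1}$ minimizing
\[
\Phi_t(\Gamma)=\dim\Gamma+\frac{\theta}{\lambda_t^2}\,W(f,\Gamma)+\frac1\theta\,m(f,\Gamma).
\]
The second term rewards hitting small buckets, and the third rewards absorbing large ones into $\Gamma$.

\begin{claim}\label{cl:min}
Let $t\ge1$.
\begin{enumerate}
\item[(i)] If a set $T$ of $\Gamma_t$-buckets spans a subspace of dimension $r$ in $\F^n/\Gamma_t$, then
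$\sum_{j\in T}s_j\le\theta r$ and $|T|\le\lambda_tr$.
\item[(ii)] If $g$ is the restriction of $f$ to a $\Gamma_t$-cell, then
$\sum_{j\in S(g)}1/s_j\le2\lambda_t^2\,c(g)/\theta$.
\end{enumerate}
\end{claim}

\begin{proof}
No enlargement of $\Gamma_t$ decreases $\Phi_t$. Adding the span of $T$ and using
Proposition~\ref{prop:basic}(iii) gives
\[
r\ge\sum_{j\in T}\Big(\frac{\theta}{2\lambda_t^2s_j}+\frac{s_j}\theta\Big).
\]
Each summand is at least $s_j/\theta$, and it is at least $1/\lambda_t$ by the AM--GM inequality. This
proves (i). For (ii), pass instead to the subspace given by Proposition~\ref{prop:basic}(ii). The dimension
rises by $c(g)$, the weight falls by at least $\frac12\sum_{j\in S(g)}1/s_j$, and the third term of
$\Phi_t$ does not increase.
\end{proof}

Applying (i) to a single bucket shows that no buckets remain once $\lambda_t<1$. From then on
$S(f)\subseteq\Gamma_t$. Also, $\Phi_t(\Gamma_t)\le\Phi_t(\Gamma_{t-1})$ gives
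\[
\dim(\Gamma_t/\Gamma_{t-1})\le\frac\theta{\lambda_t^2}\,W(f,\Gamma_{t-1})
+\frac{m(f,\Gamma_{t-1})-m(f,\Gamma_t)}\theta .
\]
For a uniformly random $x\in\F^n$, let $g_t$ be the restriction of $f$ to the $\Gamma_t$-cell containing
$x$, and define the random variables
\[
\rho_t=\frac{m(g_t)}{\lambda_t^2},\qquad v_t=\eps(g_t).
\]
Sum the last inequality over $t\ge1$. For $t=1$ use $\lambda_1=\theta$ and $W(f,\Gamma_0)\le m$, and for
larger $t$ use Proposition~\ref{prop:basic}(i). We obtain
\begin{equation}\label{eq:cost}
r(f,\Gamma_0)\le\frac{2m}\theta+4\theta\,\E\sum_{t\ge1}\rho_t .
\end{equation}
We first bound a single term of the series. Let $\psi(v)=vL(v)$ and $\psi(0)=0$. This function is
increasing and concave on $[0,1]$.

\begin{claim}\label{cl:one}
For every $x$ and every $t\ge1$,
\[
\rho_t\le6K\psi(v_t)\qquad\text{and}\qquad c(g_t)\ge\frac{\rho_t}{4K}\sqrt{m(g_t)} .
\]
\end{claim}

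\begin{proof}
Write $g=g_t$ and $\sigma=m(g)$. We may assume that $\sigma>0$. By Cauchy--Schwarz and the two parts of
Claim~\ref{cl:min},
\[
\sigma^2\le\Big(\sum_{j\in S(g)}\frac1{s_j}\Big)\Big(\sum_{j\in S(g)}s_j\Big)\le2\lambda_t^2\,c(g)\,r(g),
\]
so $\rho_t\le2c(g)r(g)/\sigma$. The definition of $K$ applies to $g$ and gives
\begin{equation}\label{eq:rg}
r(g)\le K\sqrt{v_t\sigma}\,L(v_t)\le2K\sqrt\sigma .
\end{equation}
The first bound in \eqref{eq:rg}, together with Lemma~\ref{lem:cert}(a), proves the first assertion. The
second bound proves the second.
\end{proof}

Summing this estimate over all $t$ would lose a logarithm again. The next claim prevents that loss: soon
after $\rho_t$ is large at a point, $f$ becomes constant on the cell of that point.

\begin{claim}\label{cl:stop}
For each $\eta\in(0,1]$ there is an integer $N(\eta)=O(\ln(2K/\eta))$ with the following property. If
$t\ge1$ and $\rho_t(x)\ge\eta$, then $\rho_{t'}(x)=0$ for all $t'\ge t+N(\eta)$.
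\end{claim}

\begin{proof}
Suppose that $t'\ge t$ and $\rho_{t'}(x)>0$. Write $g=g_t$, $\sigma=m(g)$, $M=2^{t'-t}$ and $D=4K/\eta$. It
suffices to show that $M=O(D^{28})$. By Claim~\ref{cl:one} and the hypothesis $\rho_t\ge\eta$,
\begin{equation}\label{eq:hard}
c(g)\ge\sqrt\sigma/D,\qquad\lambda_t^2\le D\sigma .
\end{equation}
Let $\Lambda=\Gamma_{t'}/\Gamma_t$, a subspace of the frequency space of $g$, and let
$U=S(g)\setminus\Lambda$. The set $U$ is nonempty, since $g$ is not constant on the $\Gamma_{t'}$-cell of
$x$. Its elements are $\Gamma_t$-buckets of $f$. Let $T$ be the set of $\Gamma_{t'}$-buckets of $f$ that
contain an element of $U$. Then $|T|=\ell(g,\Lambda)$, and $T$ spans a space of dimension $r=r(g,\Lambda)$
modulo $\Gamma_{t'}$. We estimate $r$ in two ways.

The buckets in $T$ have total size at least $\sum_{j\in U}s_j$. Apply Claim~\ref{cl:min}(i) at time $t'$,
then Cauchy--Schwarz, then Claim~\ref{cl:min}(ii) at time $t$:
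\[
r\ge\frac1\theta\sum_{j\in U}s_j\ge\frac{|U|^2}{\theta\sum_{j\in U}1/s_j}\ge\frac{|U|^2}{2\lambda_t^2\,c(g)} .
\]
Lemma~\ref{lem:cert}(b) gives $|U|\ge c(g)^2/36$. With \eqref{eq:hard}, this yields
\begin{equation}\label{eq:lower}
r\ge\frac{c(g)^3}{2592\,\lambda_t^2}\ge\frac{\sqrt\sigma}{2592\,D^4}.
\end{equation}

In the other direction, Claim~\ref{cl:min}(i) at time $t'$ gives $1\le r\le|T|\le\lambda_{t'}r$. Therefore
$1\le\lambda_{t'}\le\sqrt{D\sigma}/M$, and in particular $\sigma\ge M^2/D$. By \eqref{eq:rg} we have
$r\le r(g)\le D\sqrt\sigma$, so $|T|\le D^{3/2}\sigma/M$. It follows that $\sqrt{|T|}$ and $\sigma^{3/8}$
are both at most $DM^{-1/4}\sqrt\sigma$. Lemma~\ref{lem:cert}(c) now gives
\[
r=O\big(D^3M^{-1/4}\sqrt\sigma\big).
\]
Comparing this with \eqref{eq:lower} shows that $M=O(D^{28})$.
\end{proof}

We can now sum the series in \eqref{eq:cost}. Let $\tau$ be the first $t\ge1$ with $\rho_t\ge\eps$, and let
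$\tau=\infty$ if there is none. By Claim~\ref{cl:stop}, at each $x$ there are at most $N(\eta)$ values of
$t\ge1$ with $\rho_t\ge\eta$. Grouping the terms dyadically gives, for every $x$,
\[
\sum_{1\le t<\tau}\rho_t\le\sum_{i\ge0}2^{-i}\eps\,N(2^{-i-1}\eps)=O\big(\eps\ln(2K/\eps)\big).
\]

For the remaining terms, consider the filtration given by the partitions into $\Gamma_t$-cells. By the law
of total variance, $(v_t)_{t\ge0}$ is a nonnegative supermartingale. It vanishes identically for large $t$,
and we set $v_\infty=0$. By \eqref{eq:restrict} and Parseval's identity, $\E v_0=\eps$. For each $i\ge0$
the time $\tau+i$ is a stopping time, so $\E v_{\tau+i}\le\eps$. Claims~\ref{cl:one} and~\ref{cl:stop} and
Jensen's inequality give
\[
\E\sum_{t\ge\tau}\rho_t\le6K\sum_{i=0}^{N(\eps)-1}\E\,\psi(v_{\tau+i})\le6K\,N(\eps)\,\eps L(\eps).
\]

Put $Q=K\ln(2K)$. Since $\ln(2K/\eps)=O(\ln(2K)L(\eps))$, inequality \eqref{eq:cost} becomes
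\[
r(f,\Gamma_0)=O\Big(\frac m\theta+\theta\,Q\,\eps L(\eps)^2\Big).
\]
With $\theta=\sqrt{m/(Q\eps)}\,/L(\eps)$, the right side is $O\big(\sqrt Q\sqrt{\eps m}\,L(\eps)\big)$. The
left side equals $K\sqrt{\eps m}\,L(\eps)$. Hence $K=O(\sqrt Q)$, which is Lemma~\ref{lem:key}.

\section{Bounds for biased functions}\label{sec:bounds}

Let $R_{s,\delta}$ be the largest dimension of a Boolean function with sparsity at most $s$ and
$\Pr[f=-1]\le\delta$. The uncertainty principle, applied to $1-f$, shows that all such functions are
constant when $\delta<1/(s+1)$. So the following theorem covers essentially every case of interest.

\begin{theorem}\label{thm:biased}
For $2/s\le\delta\le1/2$, we have $R_{s,\delta}=\Theta\big(\sqrt{\delta s}\,\log(1/\delta)\big)$.
\end{theorem}

For the upper bound, suppose that $\Pr[f=-1]=\delta'\in(0,\delta]$. Then $\eps(f)=4\delta'(1-\delta')$ lies
between $2\delta'$ and $4\delta'$. Theorem~\ref{thm:general} gives
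$r(f)=O(\sqrt{\delta's}\log(1/\delta'))$, which is $O(\sqrt{\delta s}\log(1/\delta))$.

For the lower bound we use a construction from~\cite{CMM}, the address function with each target bit
replaced by a conjunction. The input consists of an address $x\in\F^a$ and a block $y_z\in\F^b$ for each
$z\in\F^a$. Let $f=-1$ exactly when $y_x=0$. Then
\[
\frac{1-f}2=2^{-b}+2^{-a-b}\sum_{z,\alpha\in\F^a}\ \sum_{0\ne\beta\in\F^b}
\chi_\alpha(z)\,\chi_\alpha(x)\,\chi_\beta(y_z).
\]
Distinct triples $(z,\alpha,\beta)$ give distinct frequencies, and these frequencies span the whole space.
Thus
\[
\Pr[f=-1]=2^{-b},\qquad s(f)\le4^a2^b,\qquad r(f)=a+b\,2^a .
\]
Take $b=\lceil\log_2(1/\delta)\rceil$, so that $2^b\le2/\delta\le s$, and take the largest $a\ge0$ with
$4^a2^b\le s$. Then $2^a\ge\sqrt{\delta s/8}$, and so $r(f)\ge\sqrt{\delta s/8}\,\log_2(1/\delta)$.

The constant that our proof gives in Theorem~\ref{thm:main} is large. The construction in the introduction
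shows that it cannot be less than $2$, and we do not know whether $2$ suffices.

\section{Proof of Lemma~\ref{lem:cert}}\label{sec:cert}

From Section~\ref{sec:key} we use only the terminology and Proposition~\ref{prop:basic}. We begin with a
version of the square root bound of~\cite{TWXZ} for integer valued functions. It matters here that the
constant value obtained is nonzero.

\begin{proposition}\label{prop:greedy}
Let $h$ be a nonconstant integer valued function with $m(h)\le u$, $\E h\ge0$ and $h\le B$, where $B$ is a
positive integer. Then $h$ equals a positive constant on some affine subspace of codimension at most
$\min(u,\,6B\sqrt u)$.
\end{proposition}

\begin{proof}
As long as $h$ is not constant, choose $\alpha\ne0$ with $|\hat h(\alpha)|$ largest, and restrict $h$ to the
hyperplane on which $\hat h(\alpha)\chi_\alpha>0$. This raises the mean by $|\hat h(\alpha)|$ and lowers
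$m(h)$ by at least one. So after at most $u$ steps we reach a constant, and that constant is positive.

For the second bound, let $\|y\|$ be the distance from $y$ to the nearest integer, and put
$\phi(\mu)=\int_0^\mu\|y\|^{-1/2}\,dy$. Consider a step that starts with mean $\mu$, and let $z=\|\mu\|$.
An integer valued random variable with mean $\mu$ has variance at least $z(1-z)\ge z/2$. Moreover
$\max h-\min h\ge1$, so $\sum_{\beta\ne0}|\hat h(\beta)|\ge1/2$. The mean therefore rises by at least
\[
\Delta=\max\Big(\sqrt{\frac z{2u}},\ \frac1{2u}\Big).
\]
On $[\mu,\mu+\Delta]$ we have $\|y\|\le z+\Delta\le4u\Delta^2$. Hence every step raises $\phi(\E h)$ by at
least $1/(2\sqrt u)$. Since $\phi(B)=2\sqrt2B$, there are at most $6B\sqrt u$ steps.
\end{proof}

To prove (a), run this process on the indicator of the more frequent value of $g$. Its mean is $1-z$ for
some $z\le1/2$, and $\eps(g)=4z(1-z)\ge2z$. Since $\phi(1)-\phi(1-z)=2\sqrt z$, the number of steps is at
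most $4\sqrt{z\,m(g)}\le3\sqrt{\eps(g)m(g)}$.

To prove (b), choose $w\in\Gamma^\perp$ that is not orthogonal to all of $S(g)$, and let
\[
h(x)=\frac{g(x)-g(x+w)}2=\sum_{\langle\alpha,w\rangle=1}\hat g(\alpha)\chi_\alpha(x).
\]
This function is nonconstant, has mean zero, takes values in $\{-1,0,1\}$, and satisfies
$m(h)\le m(g,\Gamma)$. By Proposition~\ref{prop:greedy}, $h=1$ on an affine subspace of codimension at most
$6\sqrt{m(g,\Gamma)}$. On that subspace $g=1$, so $c(g)\le6\sqrt{m(g,\Gamma)}$.

It remains to prove (c). Fix $g$ and $D\ge1$, write $\sigma=m(g)$, and assume that $c(g)\ge\sqrt\sigma/D$.
From now on, buckets and their sizes refer to $g$. Call a subspace $\Gamma$ \emph{$E$-reduced} if
\[
\ell(g,\Gamma)-\ell(g,\Gamma')\le E\dim(\Gamma'/\Gamma)\qquad\text{for all }\Gamma'\supseteq\Gamma .
\]

\begin{claim}\label{cl:reduced}
If $E\ge1$ is a power of two and $\Gamma$ is $E$-reduced, then
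\[
\ell(g,\Gamma)\le2^{21}D^2\max\big\{E^2,\ \min(\sqrt\sigma,E^4)\big\}.
\]
\end{claim}

\begin{proof}
Write $\ell=\ell(g,\Gamma)$. We assume that $\ell\ge2^{21}D^2\min(\sqrt\sigma,E^4)$ and deduce that
$\ell\le2^{21}D^2E^2$. Call a bucket \emph{small} if its size is at most $2\sigma/\ell$. At least half of
the buckets are small. Call two buckets, possibly equal, \emph{neighbors} if they are active on a common
$\Gamma$-cell. We will show that the neighbors of a small bucket contain many frequencies, and then that a
random enlargement of $\Gamma$ hits many small buckets.

\emph{Step 1: keeping a small bucket active.} Let $X$ be a $\Gamma$-cell. By
Proposition~\ref{prop:basic}(ii) and (iii) and part (a),
\[
m(g|_X)/2\le E\,c(g|_X)\le3E\sqrt{m(g|_X)} .
\]
So $g|_X$ has sparsity at most $36E^2+1\le B$, where $B=64E^2$. We now use the granularity theorem
of~\cite{GOSSW}: if a Boolean function has sparsity at most $k$, where $k\ge2$, then its Fourier
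coefficients are integer multiples of $2^{1-\lfloor\log_2k\rfloor}$. Since $B$ is a power of two,
\eqref{eq:restrict} shows that $Bg_j$ takes integer values in $[-B,B]$ for every bucket $j$.

Let $j$ be small and choose $\alpha\in j$. The function $h=\pm B\chi_\alpha g_j$, with the sign chosen so
that $\E h\ge0$, is nonzero and integer valued. It has $m(h)\le s_j$ and is constant on each $\Gamma$-cell.
By Proposition~\ref{prop:greedy} (or trivially, if $h$ is constant), $h$ is a nonzero constant on an affine
subspace $Y$ of codimension at most
\[
\min\Big(\frac{2\sigma}\ell,\ 384E^2\sqrt{\frac{2\sigma}\ell}\Big)\le\frac{\sqrt\sigma}{2D}\le\frac{c(g)}2 .
\]
The first inequality follows from our assumption on $\ell$. Replacing $Y$ by $Y+\Gamma^\perp$, we may
suppose that $Y$ is a $\Lambda$-cell for some subspace $\Lambda\subseteq\Gamma$. The bucket $j$ is active on
every $\Gamma$-cell in $Y$, and $c(g|_Y)\ge c(g)/2$.

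\emph{Step 2: counting neighbors.} Put $p=1/(144D^2)$. We claim that every small bucket $j$ has the
following property.
\begin{quote}
$(*)$ If $\Gamma'\supseteq\Gamma$ does not contain $j$, then the neighbors of $j$ that are not contained in
$\Gamma'$ have total size at least $p\sigma$.
\end{quote}
Take $Y$ and $\Lambda$ as in Step 1. The frequencies of $g|_Y$ are cosets of $\Lambda$, and for each
$\Gamma$-bucket $i$ the function $g_i|_Y$ is the part of the expansion of $g|_Y$ with frequencies inside
$i$. Since $g_j|_Y\ne0$, the subspace $\Gamma'/\Lambda$ does not contain $S(g|_Y)$. By part (b), at least
$c(g)^2/144\ge p\sigma$ elements of $S(g|_Y)$ lie outside $\Gamma'/\Lambda$. These are disjoint cosets of
$\Lambda$, each containing an element of $S(g)$. Each lies in a bucket $i\not\subseteq\Gamma'$ with
$g_i|_Y\ne0$, and such a bucket is a neighbor of $j$. This proves $(*)$.

\emph{Step 3: sampling.} Mande and Sanyal~\cite{MS} used the identity $g^2=1$ to show that a random sample
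of $S(g)$ merges many frequencies. We use their idea with two different samples. Let
$k=\lceil24D\sqrt\ell\,\rceil$. Then $k^2p\ge4\ell$, and $kp\ge8$ because $\ell\ge2^{21}D^2$. First add to
$\Gamma$, one at a time, $k$ independent uniform elements of $S(g)$, obtaining
$\Gamma=\Gamma^{(0)}\subseteq\dots\subseteq\Gamma^{(k)}$. Then add $k$ independent uniform
$\Gamma$-buckets, and call the resulting subspace $\Gamma^*$.

Fix a small bucket $j$. Say that the $q$th element of the first sample \emph{succeeds} if
$j\subseteq\Gamma^{(q-1)}$, or if the element lies outside $\Gamma^{(q-1)}$ and in a neighbor of $j$. By
$(*)$, each element succeeds with conditional probability at least $p$. The number of successes thus
dominates a binomial variable with mean $kp\ge8$. By Chebyshev's inequality it is at least $kp/2$ with
probability at least $1/2$. Fix a first sample for which this happens.

If $j\subseteq\Gamma^{(k)}$, then $j$ is already hit. Otherwise $\Gamma^{(k)}$ contains a set $I$ of at
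least $kp/2$ neighbors of $j$ that are linearly independent in $\F^n/\Gamma$, and $j\notin I$. For $i\in I$,
take a cell $X$ on which $i$ and $j$ are both active. The coefficient of $(g|_X)^2=1$ at the nonzero
frequency $i+j$ vanishes, so the contribution of the pair $\{i,j\}$ cannot be the only one. Hence
\[
i+j=a_i+b_i ,
\]
where each of $a_i,b_i$ is a bucket or the zero coset, and $\{a_i,b_i\}\ne\{i,j\}$. In particular, neither
$a_i$ nor $b_i$ equals $j$. Let $Z$ be the set of buckets among all the $a_i$ and $b_i$. The span of
$Z\cup\{j\}$ contains $I$, so $|Z|\ge|I|-1\ge kp/4$. The second sample therefore meets $Z$ with probability
at least $1-\exp(-k^2p/(4\ell))\ge1/2$. If it contains $a_i$, say, then $j$ and $b_i$ are congruent modulo
$\Gamma^*$, and $j$ is hit.

So each small bucket is hit with probability at least $1/4$, and some choice of $\Gamma^*$ hits at least
$\ell/8$ buckets. Since $\Gamma$ is $E$-reduced, Proposition~\ref{prop:basic}(iii) gives
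\[
\ell/16\le2kE\le50DE\sqrt\ell .
\]
Thus $\ell\le800^2D^2E^2\le2^{21}D^2E^2$.
\end{proof}

Now let $\Gamma$ be the subspace in part (c), and let $\ell=\ell(g,\Gamma)\ge1$. Choose a power of two $E_0$
with $\sqrt\ell\le E_0<2\sqrt\ell$, and set $V_{2E_0}=\Gamma$. For $E=E_0,E_0/2,\dots,1$, let $V_E$ minimize
$E\dim V+\ell(g,V)$ among the subspaces $V\supseteq V_{2E}$. Then $V_E$ is $E$-reduced, and
$\dim(V_E/V_{2E})\le\ell(g,V_{2E})/E$. At the end we have $r(g,V_1)\le\ell(g,V_1)$. Adding these bounds and
applying Claim~\ref{cl:reduced}, we get
\[
r(g,\Gamma)\le\frac\ell{E_0}+2\sum_E\frac{\ell(g,V_E)}E
\le\sqrt\ell+2^{22}D^2\sum_E\Big(E+\min\Big(\frac{\sqrt\sigma}E,\ E^3\Big)\Big),
\]
where $E$ runs over the powers of two from $1$ to $E_0$. The terms $E$ sum to less than $4\sqrt\ell$. The
remaining terms form two geometric series, on either side of $E=\sigma^{1/8}$, and they sum to
$O(\sigma^{3/8})$. This proves (c), and with it Lemma~\ref{lem:cert}.

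\end{document}
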